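\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheoremstyle{colon}{10pt}{5pt}{\itshape}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\wh}{\widehat}
\newcommand{\iso}{\stackrel{\cong}{\longrightarrow}}
\newcommand{\we}{\stackrel{\simeq}{\longrightarrow}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tor}{Tor}
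\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{Equivariant loops on $V$-fold classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a representation of a finite group $G$ and let $A$ be an algebra over the little $V$-discs operad. We show that the space $(\Omega^VB^VA)^G$ is obtained from $A^G$ by inverting the action of a finite product of fixed point monoids $A^H$. Nothing is assumed about $A$, and $V$ need not contain a trivial summand.

We deduce a homological group completion theorem and a plus construction formula. Both hold for every $A$ if no subgroup of $G$ has a one-dimensional fixed space, for instance if $V$ is complex. The sign representation of $C_2$ gives Moi's theorem on monoids with anti-involution.
\end{abstract}

\tableofcontents

\section{Introduction}
A topological monoid $M$ maps to the loop space of its classifying space. When $\pi_0M$ is central in $H_*(M)$, the group completion theorem \cite{MS} describes the effect of this map on homology:
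\[H_*(M)[\pi_0M^{-1}]\iso H_*(\Omega BM).\]
If $M$ also carries an anti-involution $m\mapsto\bar m$, then $BM$ is a $C_2$-space, and we can loop it with respect to the sign representation $\sigma$. The fixed points $M^{C_2}$ do not form a monoid, but $M$ acts on them by $m\cdot n=mn\bar m$. Extending the group-like case, which is due to Stiennon \cite{Sti}, Moi \cite{Moi} proved under the same centrality hypothesis that
\[H_*(M^{C_2})[\pi_0M^{-1}]\iso H_*\bigl((\Omega^\sigma BM)^{C_2}\bigr).\]

Here we replace $C_2$ by any finite group $G$, and $\sigma$ by any finite-dimensional orthogonal representation $V\neq0$. The input is then an algebra $A$ over the little $V$-discs operad. It has a $V$-fold classifying space $B^VA$ and, up to equivalence, a map
\[\eta\colon A\to\Omega^VB^VA.\]
For $V^G\neq0$, Guillou and May \cite{GM} showed that $\eta^G$ is the group completion of the $A_\infty$-space $A^G$, using the approximation theorem of Hauschild \cite{Hau} and Rourke--Sanderson \cite{RS}. For $V^G=0$ the space $A^G$ has no multiplication. In that case Rourke and Sanderson \cite[Theorem 4]{RS} described $\eta^G$ for free algebras by group completing a monoid of configurations in $V\setminus0$. Juran \cite{Jur} recently proved, for all $V$, that $\eta$ is the universal map to a group-like algebra; his proof uses the action of the factorization homology of $V\setminus0$ on $A^G$. These last two results do not express the homology of $(\Omega^VB^VA)^G$ in terms of that of $A^G$, and our aim is to do so.

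Let $S$ be the unit sphere of $V$. A \emph{stratum} of $S$ is a path component of the set of points with a given isotropy group; there are finitely many. A \emph{marking} is a list $p_1,\dots,p_k$ of points in distinct orbits of $S$ such that every stratum contains some $gp_i$. For $p\in S$, let $A_p$ be the space $A^{G_p}$ with its multiplication in the direction $p$. An element $a\in A_p$ acts on $A^G$: place $x\in A^G$ in a disc at the origin, place the elements $ga$ in discs on the rays through the points $gp$, and multiply. Our result is the following (see \ref{thm:main} and \ref{cor:homology}).

\begin{theorem*}
Let $A$ be an algebra over the little $V$-discs operad, let $p_1,\dots,p_k$ be a marking, and put $M=A_{p_1}\times\dots\times A_{p_k}$. Then $\eta$ induces an equivalence
\[B(\Omega BM,M,A^G)\we(\Omega^VB^VA)^G\]
and a bijection $\pi_0(A^G)[\pi_0M^{-1}]\cong\pi_0(\Omega^VB^VA)^G$. If $\pi_0A_{p_i}$ is central in $H_*(A_{p_i})$, or just satisfies the left Ore condition there, for those $i$ with $\dim V^{G_{p_i}}=1$, then $\eta$ induces an isomorphism
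\[H_*(A^G)[\pi_0M^{-1}]\iso H_*\bigl((\Omega^VB^VA)^G\bigr).\]
\end{theorem*}

The last hypothesis is empty when no fixed space $V^H$ is a line, in particular for all complex representations. Among representations with $V^G=0$, these are exactly the ones for which the homology formula holds for every $A$ (\ref{prop:sharp}). For $V=\sigma$ the first equivalence is implicit in \cite{Moi}, and the homology formula is Moi's with a weaker hypothesis (\ref{ex:moi}). For $V^G\neq0$ the theorem can also be deduced from \cite{GM}. The main new case is $V^G=0$ and $\dim V\geq2$.

The proof has two steps. The first shows that $\eta^G$ inverts the action of a monoid $R$ of invariant configurations in an annulus; the idea for this comes from \cite{RS}, \cite{Moi} and \cite{Jur}. One cannot finish as Moi does, because $\pi_0R$ fails to be central in $H_*(R)$ even for a cyclic group rotating the plane (\ref{ex:braid}). The second step (\ref{prop:walls}) shows that inverting $R$ has the same effect as inverting the much smaller monoid $M$, in which the discs stay near finitely many rays.

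We then give two refinements. The first identifies $(\Omega^VB^VA)^G$ with a plus construction on a telescope of $A^G$ (\ref{cor:plus}). Its non-equivariant relatives are Randal-Williams' theorem \cite{RW}, which we use, and the results of Miller \cite{Mil} and Miller--Palmer \cite{MP} on scanning maps of open manifolds. The second is a localization formula for all $RO(G)$-graded homology theories, under a condition on the isotropy groups of $V$ (\ref{cor:genuine}). Hilman \cite{Hil} proved a formula of this kind for genuine $G$-$E_\infty$-monoids.

\section{Localization of monoid actions}\label{sec:loc}
This section contains no group actions. Its results are formal, or are quick consequences of the classical group completion theorems.

Spaces are compactly generated, \emph{equivalence} means weak homotopy equivalence, and homology is integral. Monoids and their actions are considered up to equivalence, and their bar constructions are derived; one may form them after passing to singular complexes. We write
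\[P\otimes_MN=B(P,M,N),\qquad N_{hM}=\ast\otimes_MN,\]
and $M\to\wh M\simeq\Omega BM$ for the group completion, regarded as a map of monoids. A left or right $M$-space is \emph{local} if each element of $M$ acts on it by an equivalence. We use the following standard facts.
\begin{enumerate}[(F1)]
\item If $N$ is local, then $N\to N_{hM}\to BM$ is a homotopy fiber sequence \cite[IV.5]{GJ}. Hence a map of local $M$-spaces is an equivalence if and only if it becomes one after applying $(-)_{hM}$.
\item Realization preserves homotopy fiber sequences of based simplicial spaces whose base is connected in each degree \cite[IV.4]{GJ}.
\item Let $\{O_t\}$ be an open cover of $X$, and put $O_T=\bigcap_{t\in T}O_t$ for nonempty finite sets $T$ of indices. Then $\hocolim_TO_T\to X$ is an equivalence \cite{DI}.
\item Homotopy colimits of spaces over a fixed base commute with taking homotopy fibers.
\end{enumerate}

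For a left $M$-space $N$, put $N[M^{-1}]=\wh M\otimes_MN$. This is a local $M$-space. Since $BM\simeq B\wh M$, (F1) shows that $\ast\otimes_M\wh M$ is contractible, so $N\to N[M^{-1}]$ is an equivalence after applying $(-)_{hM}$. Thus $N[M^{-1}]$ is the homotopy fiber of $N_{hM}\to BM$, and $N\simeq N[M^{-1}]$ when $N$ is local.

\begin{definition}
An $M$-map $f\colon N\to N'$ is an \emph{$M$-localization} if $N'$ is local and $f_{hM}$ is an equivalence. By (F1), the second condition says that the induced map $N[M^{-1}]\to N'$ is an equivalence.
\end{definition}

\begin{lemma}\label{lem:recognize}
Let $\varphi\colon R\to R'$ be a map of monoids with $R'$ group-like and $B\varphi$ an equivalence. Let $f\colon N\to N'$ be a $\varphi$-equivariant map from an $R$-space to an $R'$-space such that $N_{hR}\to N'_{hR'}$ is an equivalence. Then $f$ is an $R$-localization.
\end{lemma}
\begin{proof}
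The space $N'$ is local over both monoids. The map $N'_{hR}\to N'_{hR'}$ covers $B\varphi$ and by (F1) is an equivalence on homotopy fibers. So it is an equivalence, and then so is $f_{hR}$.
\end{proof}

\begin{lemma}\label{lem:change}
Let $M\to R$ be a map of monoids which is surjective on $\pi_0$, and suppose that $\wh M\otimes_MR$ is local as a right $M$-space. Then every $R$-localization is an $M$-localization.
\end{lemma}
\begin{proof}
Consider the map of right $R$-spaces
\[\wh M\otimes_MR\to\wh M\otimes_M\wh R\simeq\wh R.\]
The target is local over $R$. So is the source, since every element of $R$ is joined by a path to one coming from $M$. Applying $-\otimes_R\ast$ gives $\wh M\otimes_M\ast\to\wh R\otimes_R\ast$, a map of contractible spaces. By (F1) the displayed map is an equivalence. For any left $R$-space $N$ we therefore have, compatibly with the maps from $N$,
\[N[M^{-1}]\simeq\wh M\otimes_MR\otimes_RN\we\wh R\otimes_RN=N[R^{-1}].\qedhere\]
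\end{proof}

\begin{lemma}\label{lem:realize}
Let $M_\bullet$ be a simplicial topological monoid and $f_\bullet\colon N_\bullet\to N'_\bullet$ a map of $M_\bullet$-spaces. If each $f_q$ is an $M_q$-localization, then $|f_\bullet|$ is an $|M_\bullet|$-localization.
\end{lemma}
\begin{proof}
Each component of $|M_\bullet|$ contains an element of $M_0$, and such an element acts on $N'_\bullet$ by a degreewise equivalence. So $|N'_\bullet|$ is local. The other condition holds because bar constructions commute with realization.
\end{proof}

For a discrete monoid $\Pi$ with universal group $\wh\Pi$, we write $Q[\Pi^{-1}]$ for $\wh\Pi\times_\Pi Q$ if $Q$ is a left $\Pi$-set, and for $\Z\wh\Pi\otimes_{\Z\Pi}Q$ if $Q$ is a left $\Pi$-module.

We say that $M$ is \emph{left Ore} if, for all $x\in H_*(M)$ and $s\in\pi_0M$,
\begin{itemize}
\item there are $y\in H_*(M)$ and $t\in\pi_0M$ with $tx=ys$, and
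\item if $xs=0$, then $tx=0$ for some $t\in\pi_0M$.
\end{itemize}
This holds when $\pi_0M$ is central. If $\pi_0M$ is commutative, a sequence $m_1,m_2,\dots$ in $M$ is \emph{cofinal} if for every $n$, every element of $\pi_0M$ divides one of the classes $[m_{n+1}\cdots m_{n+j}]$. Such a sequence exists if $\pi_0M$ is countable. Given one, we set
\[N_\infty=\hocolim\bigl(N\xrightarrow{m_1\cdot}N\xrightarrow{m_2\cdot}\cdots\bigr).\]
There is a canonical map $N_\infty\to N[M^{-1}]_\infty\simeq N[M^{-1}]$. Recall that a map is \emph{acyclic} if its homotopy fibers have the homology of a point, or equivalently if it is a homology isomorphism for all local coefficient systems on the target. An acyclic map is, on each component, the plus construction for its kernel on $\pi_1$.

\begin{theorem}\label{thm:classical}
Let $M$ be a topological monoid.
\begin{enumerate}
\item \textup{(\cite[Proposition 1, Remark 1]{MS}, see also \cite[Theorem 1]{Nik})} If $M$ is left Ore, then $H_*(\wh M)$ is the ring of left fractions of $H_*(M)$ with respect to $\pi_0M$.
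\item \textup{(\cite{RW})} If $M$ is homotopy commutative and has a cofinal sequence, then $M_\infty\to\wh M$ is acyclic.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:modules}
Let $M=M_1\times\dots\times M_k$, let $\Pi=\pi_0M$ and let $N$ be a left $M$-space.
\begin{enumerate}
\item There is a natural bijection $\pi_0(N)[\Pi^{-1}]\cong\pi_0(N[M^{-1}])$.
\item If each $M_i$ is left Ore, then $H_*(N)[\Pi^{-1}]\to H_*(N[M^{-1}])$ is an isomorphism.
\item If $M$ is homotopy commutative and has a cofinal sequence, then $N_\infty\to N[M^{-1}]$ is acyclic. Its kernel on fundamental groups is normally generated by the images of the commutator subgroups of the fundamental groups of $M_\infty$ under the maps $M_\infty\times\{n\}\to N_\infty$, for $n\in N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part 1 is read off from degrees $0$ and $1$ of the bar construction, using $\pi_0\wh M=\pi_1BM=\wh\Pi$.

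In part 2, both sides can be formed by inverting one factor at a time, so we may take $k=1$. A ring of left fractions is flat as a right module over the original ring. By \ref{thm:classical} the spectral sequence
\[\Tor^{H_*(M)}\bigl(H_*(\wh M),H_*(N)\bigr)\Longrightarrow H_*(\wh M\otimes_MN)\]
therefore collapses to the module of left fractions of $H_*(N)$. The Ore conditions in degree $0$ say that $\Z\wh\Pi$ is the ring of left fractions of $\Z\Pi$, so this module is $H_*(N)[\Pi^{-1}]$.

The map in part 3 is the realization of the maps
\[M_\infty\times M^q\times N\to\wh M_\infty\times M^q\times N,\]
which are acyclic by \ref{thm:classical}. Pulling a local system back to each degree shows that the realization is acyclic. The kernel of $M_\infty\to\wh M$ on $\pi_1$ is perfect with abelian quotient, so it is the commutator subgroup. Thus the stated elements are killed. Conversely, take a covering of $N_\infty$ on which they act trivially. Its pullback to degree $q$ descends to $\wh M_\infty\times M^q\times N$. Pullback of coverings along an acyclic map is fully faithful, so these coverings glue, and the original covering is pulled back from $N[M^{-1}]$. Hence nothing more is killed.
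\end{proof}

\section{Little discs in an annulus}\label{sec:annulus}
Let $D$ be the open unit disc of $V$. We identify $S^V$ with the one-point compactification $D^+$. A \emph{little disc} is a map $e\colon D\to D$ of the form $e(x)=v+rx$ with $r>0$. For an unbased $G$-space $Y$, let $\D Y$ be the $G$-space of finite sets of disjoint little discs, each labelled by a point of $Y$. Composition of discs makes $\D$ a monad, and an \emph{algebra} will mean an algebra over it. The scanning map
\[\alpha\colon\D Y\to\Omega^V\Sigma^VY_+\]
is given by $\alpha(c)(x)=(e^{-1}(x),y)$ if $x$ lies in a disc $e$ of $c$ with label $y$, and by the basepoint otherwise. Its adjoint is a right action of $\D$ on the functor $\Sigma^V_+=\Sigma^V(-)_+$. For an algebra $A$ we use the monadic bar construction \cite{May72} to define
\[\bar A=B(\D,\D,A),\qquad B^VA=B(\Sigma^V_+,\D,A).\]
The augmentation $\bar A\to A$ is a map of algebras and a $G$-homotopy equivalence, and $\alpha$ induces $\eta\colon\bar A\to\Omega^VB^VA$. The degeneracies in our monadic bar constructions are closed $G$-cofibrations, so their realizations are homotopy colimits on all fixed point sets.

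In \cite{GM} the reduced monad is used instead. For well-based $A$ this gives an equivalent $B^VA$: both constructions preserve equivalences and realizations, and both send $\D Y$ to $\Sigma^VY_+$.

Let $p\in S$. The little discs centered on the line $\R p$ form a copy of the little intervals operad, whose monad we call $\I$. It acts on $A^{G_p}$, and $A_p$ denotes the resulting $A_\infty$-space. We order factors by decreasing coordinate along $p$. If $\dim V^{G_p}\geq2$, then $A_p$ is homotopy commutative, since two discs can be exchanged with their centers staying in $V^{G_p}$. The one result we need from equivariant loop space theory is the following, which is the cited theorem for the group $G_p$ and the based space $Y_+$.

\begin{theorem}\label{thm:RS}
\textup{(\cite[Theorem 2]{RS})} For every $G$-space $Y$ and every $p\in S$, the map $\alpha\colon(\D Y)_p\to(\Omega^V\Sigma^VY_+)_p$ induces an equivalence of classifying spaces.
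\end{theorem}

Using polar coordinates, we regard $S\times(0,1)$ as the subset $D\setminus0$ of $V$.

\begin{definition}
Let $U\subseteq S$ be open and $G$-invariant. The monoid $R_U(Y)$ consists of the pairs $(\lambda,c)$, where $0<\lambda\leq1$ and $c\in(\D Y)^G$ has all its discs inside $U\times(\lambda,1)$. The product is
\[(\lambda,c)(\mu,d)=(\lambda\mu,\,c\cup\lambda d).\]
It acts on $\D Y$ through $G$-maps by $(\lambda,c)\cdot d=c\cup\lambda d$. We put $R=R_S$.
\end{definition}

For a based $G$-space $Z$, let $Q_U(Z)=\Map^G_*(U^+,Z)$. This is covariant in $U$, by extending maps by the basepoint. Let $R'_U(Z)$ be the Moore loop monoid of $Q_U(Z)$, with loops parametrized by intervals $[\lambda,1]$ and lengths multiplied as above. There is a natural map $BR'_U(Z)\to Q_U(Z)$ which is an equivalence onto the base component \cite[\S15]{May75}. We put $R'=R'_S$.

An element of $R'_U(Z)$ is a $G$-map from the annulus $S\times[\lambda,1]$ to $Z$. It acts on $\Omega^VZ$ by filling the hole with a rescaled map. Scanning defines a map of monoids
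\[\alpha\colon R_U(Y)\to R'_U(\Sigma^VY_+),\]
and $\alpha\colon\D Y\to\Omega^V\Sigma^VY_+$ is equivariant for it.

Composition of discs gives maps of monoids $R_U(\D Y)\to R_U(Y)$, which define a right action of $\D$ on $R_U$. Hence
\[\bR_U(A)=B(R_U,\D,A)\]
is a topological monoid. It acts on $\bar A$, it acts on $\Omega^VB^VA$ through $R'_U(B^VA)$, and $\eta$ is equivariant for these actions.

An open $G$-embedding is an \emph{isotopy equivalence} if it has an inverse up to isotopy through open $G$-embeddings. Let $C_U(Y)$ be the space of $G$-invariant finite $Y$-labelled subsets of $U\times(0,1)$.

\begin{lemma}\label{lem:centers}
The map $R_U(Y)\to C_U(Y)$ that records centers and labels is a homotopy equivalence. Consequently:
\begin{enumerate}
\item For disjoint $U$ and $U'$, the monoid map $R_{U\sqcup U'}(Y)\to R_U(Y)\times R_{U'}(Y)$ is an equivalence.
\item If $U\subseteq U'$ is an isotopy equivalence, then $R_U(Y)\to R_{U'}(Y)$ is an equivalence.
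\item Let $\{U_t\}$ be invariant open subsets of $U$ such that every finite subset of $U$ lies in one of them, and put $U_T=\bigcap_{t\in T}U_t$. Then $\hocolim_TR_{U_T}(Y)^q\to R_U(Y)^q$ is an equivalence for all $q\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point over a given configuration is a choice of $\lambda$ and of a radius for each orbit. If a choice is allowed, then so is any coordinatewise smaller one. Take the minimum of $1$, the distances between the points, and their distances to the complement of $U\times(0,1)$. Setting $\lambda$ and all radii equal to a third of this number gives a continuous section. To deform the identity to the section, move each choice linearly to its coordinatewise minimum with the section, and then linearly to the section.

Statements 1 and 2 are clear for $C$ in place of $R$. Statement 3 is (F3) for the open cover of $C_U(Y)^q$ by the sets $C_{U_t}(Y)^q$.
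\end{proof}

We will refer to the first paragraph of this proof as \emph{shrinking}. A \emph{round neighborhood} of an orbit $Gp$ is a set $U=G\cdot U_0$, where $U_0=\{x\in S:|x-p|<\varepsilon\}$, and $\varepsilon<1$ is so small that the sets $gU_0$ for $gG_p\in G/G_p$ are disjoint.

\begin{lemma}\label{lem:ray}
Let $U$ be a round neighborhood of $Gp$. There are equivalences of $A_\infty$-spaces
\[R_U(Y)\simeq(\D Y)_p,\qquad R'_U(Z)\simeq(\Omega^VZ)_p,\qquad\bR_U(A)\simeq A_p,\]
and the first two are compatible with scanning.
\end{lemma}
\begin{proof}
For a space $K$, let $L(K)$ be the monoid of pairs $(\lambda,c)$, where $c$ is a finite set of disjoint $K$-labelled little discs in $U_0\times(\lambda,1)$, all centered on the ray through $p$. The monad $\I$ acts on $L$ from the right. Reading the labels from the outside in gives a map to the free monoid $J(K)=\coprod_nK^n$. It respects the products and the actions of $\I$, and it is an equivalence by shrinking. So for an $\I$-algebra $K$, the monoid $\Lambda K=B(L,\I,K)$ is equivalent to the usual rectification $B(J,\I,K)$ of $K$ \cite[\S13]{May72}. In particular, labelling one chosen disc $e$ gives an equivalence $K\to\Lambda K$.

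Inserting the labels into their discs and extending $G$-equivariantly defines maps of monoids
\[\Lambda(\D Y)_p\to R_U(Y),\qquad\Lambda(\Omega^VZ)_p\to R'_U(Z),\]
which commute with scanning. On $(\D Y)_p$ and $(\Omega^VZ)_p$ they are induced by the embedding $e\colon D\to U_0\times(0,1)$. This is a $G_p$-isotopy equivalence, since $e(D)$ and $U_0\times(0,1)$ are convex open neighborhoods of the fixed point $e(0)$. Hence both maps are equivalences. Taking $Y=\D^qA$ in the first one and realizing gives an equivalence $\Lambda\bar A_p\to\bR_U(A)$.
\end{proof}

Call $Z$ \emph{$V$-connective} if $Z^H$ is $(\dim V^H-1)$-connected for all $H$. The spaces $\Sigma^VY_+$ have this property. For such $Z$, obstruction theory shows that
\begin{equation}\label{eq:conn}
\Map^G_*(K,Z)\text{ is connected}
\end{equation}
whenever $K$ is a finite based $G$-CW complex whose cells $G/H\times D^j$, other than the basepoint, satisfy $j<\dim V^H$. This applies to $K=S_+$.

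\begin{proposition}\label{prop:BR}
For every $G$-space $Y$, the map $BR(Y)\to BR'(\Sigma^VY_+)$ is an equivalence.
\end{proposition}

In substance this is due to Rourke and Sanderson \cite[Theorems 3 and 4]{RS}. We need it for our particular map of monoids, so we derive it from \ref{thm:RS} in appendix \ref{appendix}.

\begin{proposition}\label{prop:Rloc}
For every $G$-space $Y$, the map $\alpha\colon(\D Y)^G\to(\Omega^V\Sigma^VY_+)^G$ is an $R(Y)$-localization.
\end{proposition}
\begin{proof}
Write $Z=\Sigma^VY_+$, $N=(\D Y)^G$, $N'=(\Omega^VZ)^G$, $R=R(Y)$ and $R'=R'(Z)$. Evaluation at the origin is a map $N'\to Z^G$ which is invariant under $R'$, so we have maps
\[N_{hR}\to N'_{hR'}\to Z^G.\]
By \ref{lem:recognize} and \ref{prop:BR}, it is enough to show that the second map and the composite are equivalences.

In polar coordinates, a point of $N'$ is a point $z\in Z^G$ together with a path in $Q_S(Z)$ from the constant map at $z$ to the basepoint. So $N'\to Z^G$ is a fibration. Its fibers are nonempty by \eqref{eq:conn}, and are therefore equivalent to $R'$ as $R'$-spaces. By (F4) the second map has contractible homotopy fibers.

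For the composite, let $\ev\colon N\to Z^G$ be the map $c\mapsto\alpha(c)(0)$. Cover $Z^G=(D^G)^+\wedge Y^G_+$ by the open sets
\[O_1=D^G\times Y^G,\qquad O_2=Z^G\setminus(\{0\}\times Y^G).\]
Their preimages are $R$-invariant open sets covering $N$. By (F3) it suffices to show that $(\ev^{-1}O)_{hR}\to O$ is an equivalence for $O=O_1$, $O_2$ and $O_1\cap O_2$.

The space $O_2$ is contractible, by pushing radially to the basepoint. Its preimage consists of the configurations with no disc centered at $0$. By shrinking, this preimage is equivalent to $C_S(Y)$, so $r\mapsto r\cdot\emptyset$ is an equivalence $R\to\ev^{-1}O_2$. Thus $(\ev^{-1}O_2)_{hR}$ is contractible too.

Let $O$ be $O_1$ or $O_1\cap O_2$. A configuration in $\ev^{-1}O$ has exactly one disc containing $0$. The labelled centers of the other discs, together with $\ev$, define a map
\[\ev^{-1}O\to C_S(Y)\times O.\]
This is an equivalence by shrinking, where the disc containing $0$ is now scaled about the origin. That scaling preserves $\ev$ and carries the disc into itself. For $(v,y)\in O$, let $s(v,y)$ be the single disc $x\mapsto(x-v)/2$ with label $y$. The $R$-map
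\[R\times O\to\ev^{-1}O,\qquad(r,o)\mapsto r\cdot s(o),\]
lies over $O$, and its composite with the previous map is an equivalence by \ref{lem:centers}. Hence $(\ev^{-1}O)_{hR}\simeq(R\times O)_{hR}\simeq O$.
\end{proof}

\section{Group completion of $V$-disc algebras}
Fix a marking $p_1,\dots,p_k$, and let $\delta(x)$ be the distance from $x\in S$ to the finite set $G\cdot\{p_1,\dots,p_k\}$. Choose $0<\varepsilon<\frac12$ so that the balls of radius $2\varepsilon$ about the points of this set are disjoint, and put
\[U=\{x\in S:\delta(x)<\varepsilon\}.\]

\begin{lemma}\label{lem:pi0}
For every $G$-space $Y$, the inclusion $R_U(Y)\to R(Y)$ is surjective on $\pi_0$.
\end{lemma}
\begin{proof}
By \ref{lem:centers} we may work with a configuration in $C_S(Y)$. After small radial moves, different orbits have different distances from $0$. They can then be moved on their own spheres without colliding. Choose a point in each orbit, move its direction within its stratum to one of the points $gp_i$, and move the rest of the orbit equivariantly. Isotropy groups do not change, so the labels can be kept fixed. The final configuration lies in $C_U(Y)$.
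\end{proof}

\begin{proposition}\label{prop:walls}
For every $G$-space $Y$, every $R(Y)$-localization is an $R_U(Y)$-localization.
\end{proposition}
\begin{proof}
We drop $Y$ from the notation and write $M=R_U$. By \ref{lem:change} and \ref{lem:pi0}, we must show that $\wh M\otimes_MR$ is a local right $M$-space.

For $\varepsilon<t<2\varepsilon$, let $W_t=S\setminus\delta^{-1}(t)$. Any finite subset of $S$ lies in some $W_t$. Each finite intersection $W_T$ contains $U$, so $R_{W_T}$ is a submonoid of $R$ containing $M$. By \ref{lem:centers}(3), the map
\[\hocolim_TR_{W_T}\to R\]
is an equivalence, and it respects the left and right actions of $M$. Therefore
\[\wh M\otimes_MR\simeq\hocolim_T\bigl(\wh M\otimes_MR_{W_T}\bigr)\]
as right $M$-spaces. A homotopy colimit of local $M$-spaces is local, so it remains to treat a single $T$.

Let $\rho=\min T$. Then $W_T=U'\sqcup W'$, where $U'=\{\delta<\rho\}$ and $W'=W_T\cap\{\delta>\rho\}$. By \ref{lem:centers}(1) we may replace $R_{W_T}$ by $R_{U'}\times R_{W'}$. The map from $M$ to this product factors through the submonoid $M'=R_{U'}\times R_\emptyset$. The monoid $R_\emptyset=(0,1]$ is contractible and $U\subseteq U'$ is an isotopy equivalence, so both of the monoid maps
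\[M\longrightarrow M'\longleftarrow R_{U'}\times\{1\}\]
are equivalences. We may thus replace $M$ by $R_{U'}$, acting on the first factor only. Finally,
\[\wh R_{U'}\otimes_{R_{U'}}(R_{U'}\times R_{W'})\simeq\wh R_{U'}\times R_{W'}\]
is a local right $R_{U'}$-space, since $\wh R_{U'}$ is group-like.
\end{proof}

The next lemma is known; compare \cite[Lemma 5.4]{CW}.

\begin{lemma}\label{lem:loops}
Let $X_\bullet$ be a simplicial based $G$-space with each $X_q$ $V$-connective. Then $|(\Omega^VX_\bullet)^G|\to(\Omega^V|X_\bullet|)^G$ is an equivalence, where realizations are homotopy colimits.
\end{lemma}
\begin{proof}
Give $S$ a finite $G$-CW structure. If a subcomplex $K$ is obtained from $K'$ by attaching a cell $G/H\times D^j$, there are fiber sequences
\[\Omega^jX_q^H\to\Map^G(K,X_q)\to\Map^G(K',X_q),\]
with connected base by \eqref{eq:conn}. Since $X_q^H$ is $j$-connected, repeated use of (F2) shows that the fiber term commutes with realization. By (F2) and induction on cells, $Q_S$ commutes with realization. Now apply (F2) to the homotopy fiber sequences $(\Omega^VX_q)^G\to X_q^G\to Q_S(X_q)$.
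\end{proof}

For an algebra $A$ we set $M=\bR_U(A)$. By \ref{lem:centers}(1) and \ref{lem:ray}, there is an equivalence of $A_\infty$-spaces
\[M\simeq A_{p_1}\times\dots\times A_{p_k}.\]
It sends $a\in A_{p_i}$ to a single orbit of discs labelled by the elements $ga$. So the action of $M$ on $\bar A^G\simeq A^G$ is a strict model of the one in the introduction. We put $\Pi=\pi_0M=\prod_i\pi_0A_{p_i}$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group, $V\neq0$ a representation with a marking, and $A$ an algebra. Then
\[\eta^G\colon\bar A^G\to(\Omega^VB^VA)^G\]
is an $M$-localization. That is, it induces an equivalence
\[B(\Omega BM,M,\bar A^G)\we(\Omega^VB^VA)^G,\]
and there is a homotopy fiber sequence
\[(\Omega^VB^VA)^G\longrightarrow B(\ast,M,\bar A^G)\longrightarrow BA_{p_1}\times\dots\times BA_{p_k}.\]
\end{theorem}
\begin{proof}
Let $Y_q=\D^qA$. By \ref{prop:Rloc} and \ref{prop:walls}, the map
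\[\alpha\colon(\D Y_q)^G\to(\Omega^V\Sigma^V_+Y_q)^G\]
is an $R_U(Y_q)$-localization. The monoids, the actions and the maps $\alpha$ all commute with composition of discs, so they are simplicial in $q$. By \ref{lem:realize} the realization is an $M$-localization. Its source is $\bar A^G$, and \ref{lem:loops} identifies its target with $(\Omega^VB^VA)^G$ and the map with $\eta^G$.
\end{proof}

In particular, $\eta^G$ is an equivalence if and only if every element of every $A_{p_i}$ acts on $A^G$ by an equivalence. This includes the fact, due to Juran \cite[Theorem A]{Jur}, that $\eta$ is an equivalence for group-like $A$.

Call a marked point $p_i$ \emph{axial} if $\dim V^{G_{p_i}}=1$.

\begin{corollary}\label{cor:homology}
For every algebra $A$, the map $\eta$ induces a bijection of $\Pi$-sets
\[\pi_0(A^G)[\Pi^{-1}]\iso\pi_0(\Omega^VB^VA)^G.\]
If $A_{p_i}$ is left Ore for each axial $p_i$, then it also induces an isomorphism
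\[H_*(A^G)[\Pi^{-1}]\iso H_*\bigl((\Omega^VB^VA)^G\bigr),\]
which is linear over each of the rings $H_*(A_{p_i})$.
\end{corollary}
\begin{proof}
If $p_i$ is not axial, then $A_{p_i}$ is homotopy commutative and hence left Ore. Combine \ref{thm:main} with parts 1 and 2 of \ref{prop:modules}.
\end{proof}

\begin{corollary}\label{cor:plus}
Suppose that $A_{p_i}$ is homotopy commutative for each axial $p_i$, and that $M$ has a cofinal sequence. Then the map
\[(\bar A^G)_\infty\to(\Omega^VB^VA)^G\]
is acyclic. On each component it is the plus construction for the normal subgroup generated by the images of the commutator subgroups of the fundamental groups of $M_\infty$.
\end{corollary}
\begin{proof}
All factors of $M$ are homotopy commutative, so \ref{prop:modules}(3) applies.
\end{proof}

Since $M$ acts on all of $\bar A$ through $G$-maps, a cofinal sequence defines a $G$-space $\bar A_\infty$. The action on $\Omega^VB^VA$ factors through a group-like monoid, so it is by $G$-homotopy equivalences. We obtain a map $\bar A_\infty\to\Omega^VB^VA$ in the homotopy category of $G$-spaces. The condition on $V$ in the next statement holds, for example, if $G$ acts freely on $S$ or if $V$ contains the reduced regular representation.

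\begin{corollary}\label{cor:genuine}
Assume that every subgroup $H$ with $V^H\neq0$ is the isotropy group of a point of $S$. Suppose that $\pi_0A_{p_i}$ is central in $H_*(A_{p_i})$ for each axial $p_i$, and that $M$ has a cofinal sequence. Then $\bar A_\infty\to\Omega^VB^VA$ is a homology isomorphism on all fixed point sets. For every genuine $G$-spectrum $E$, it induces an isomorphism of $RO(G)$-graded homology groups
\[E^G_\star(A)[\Pi^{-1}]\iso E^G_\star(\Omega^VB^VA).\]
\end{corollary}
\begin{proof}
Fix a subgroup $K\leq G$, and let $P$ be the set of points $q=gp_i$ with $G_q\leq K$. We claim that $P$ meets every stratum $C$ for the action of $K$. If $H$ is the isotropy group of $C$ in $K$, then $C$ is open in $S^H$. By assumption $V^{H'}\neq V^H$ for all subgroups $H'\supsetneq H$ of $G$, so the points with $G_x=H$ are dense in $S^H$. Hence $C$ contains such a point. It then contains the whole $G$-stratum of that point, and with it a point of $P$.

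So representatives of the $K$-orbits in $P$ form a marking for $K$. For $q=gp_i\in P$ we have $K_q=G_q$, and $g$ gives an isomorphism $A_{p_i}\cong A_q$. Let $\pi$ be the monoid of components of $\bR_S(A)$, formed for the group $K$. By \ref{lem:pi0} it is a quotient of the product of the $\pi_0A_q$ over this marking, so it is commutative, and \ref{cor:homology} for $K$ gives
\[H_*(\bar A^K)[\pi^{-1}]\cong H_*\bigl((\Omega^VB^VA)^K\bigr).\]

The monoid $\Pi$ acts on $H_*(\bar A^K)$ through a map $\Pi\to\pi$. Let $a\in A_q$ with $q=gp_i\in P$. The class of $g^{-1}a$ in $\Pi$ is represented by one $G$-orbit of discs. Splitting it into $K$-orbits and sliding these to different radii writes its image in $\pi$ as a product having the class of $a$ as a factor. Thus a cofinal sequence for $\Pi$ is also cofinal for $\pi$, and the left hand side above is $H_*(\bar A_\infty^K)$.

This proves the first statement. By Whitehead's theorem the map becomes a weak $G$-equivalence after applying $\Sigma^2(-)_+$, so it is an isomorphism on $E^G_\star$. Finally, $E^G_\star(\bar A_\infty)=E^G_\star(A)[\Pi^{-1}]$ by cofinality.
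\end{proof}

\begin{example}\label{ex:moi}
Let $G=C_2$ and $V=\sigma$, and let $A$ be the realization of a simplicial monoid with anti-involution. Multiplying labels in order of decreasing coordinate makes $A$ an algebra. The point $1\in S$ is a marking, and it is axial. Multiplying the labels on the positive ray gives an equivalence of monoids $M\to A$, under which the action on $A^{C_2}$ is $m\cdot n=mn\bar m$. So \ref{thm:main} identifies $(\Omega^\sigma B^\sigma A)^{C_2}$ with the homotopy fiber of
\[B(\ast,A,A^{C_2})\to BA.\]
This is the description that Moi gives of his equivariant loop space \cite[\S3]{Moi}. Corollary \ref{cor:homology} is then his theorem, with centrality weakened to the left Ore condition for homology and removed for $\pi_0$.
\end{example}

\begin{example}\label{ex:braid}
Let $G=C_m$, $m\geq2$, act on $V=\C$ by rotations. Any single point is a marking and is not axial. Hence every algebra satisfies
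\[H_*(A^G)[\pi_0A^{-1}]\cong H_*\bigl((\Omega^VB^VA)^G\bigr).\]

For $Y=\ast$, the map $z\mapsto z^m$ identifies $R(Y)$ up to equivalence with the space of finite subsets of $\C\setminus0$. Let $t\in H_0(R(Y))$ be the class of one point, and $\tau\in H_1(R(Y))$ the class of one point circling the origin. The function $(z_1-z_2)^2$ has winding number $0$ on $t\tau$, where the inner point moves, and $2$ on $\tau t$, where the outer point moves. So $\pi_0R(Y)$ is not central in $H_*(R(Y))$, although $R_U(Y)$ is homotopy commutative.
\end{example}

We end by showing that axial points do require a hypothesis.

\begin{proposition}\label{prop:sharp}
Suppose that $V^G=0$. The map
\[H_*(A^G)[\Pi^{-1}]\to H_*\bigl((\Omega^VB^VA)^G\bigr)\]
is an isomorphism for all algebras $A$ if and only if no subgroup $H$ has $\dim V^H=1$.
\end{proposition}
\begin{proof}
If there is no such subgroup, apply \ref{cor:homology}. Otherwise choose $p\in S$ with $V^H=\R p$; we may take $H=G_p$. Let $Y$ be the circle with trivial action, and put $A=\D Y$ and $Z=\Sigma^VY_+$. The extra degeneracy of the bar construction identifies $\eta$ with $\alpha\colon\D Y\to\Omega^VZ$, and $M$ with $R_U(Y)$. We show that the map is not surjective on $H_1$.

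Since $Z^G=Y_+$, the maps sending $0$ to the basepoint form an open and closed subspace $F$ of $(\Omega^VZ)^G$. Both $F$ and its complement are $M$-invariant. Restriction to the ray through $p$, traversed inwards, gives a map
\[\rho\colon F\to\Omega Z^H=\Omega\Sigma Y_+.\]
Let $t$ and $y$ be the classes in $H_*(\Omega\Sigma Y_+)$ obtained from generators of $H_0(Y)$ and $H_1(Y)$ by scanning one labelled interval. We have $\Sigma Y_+\simeq S^1\vee S^2$, whose second homotopy group is free of rank one over $\Z[t^{\pm1}]$. It follows that the classes $t^ayt^b$, for $a,b\in\Z$, form a basis of $H_1(\Omega\Sigma Y_+)$.

The map $\rho$ is surjective in homology. Indeed, $F\simeq R'(Z)$, and $\rho$ corresponds to a map of monoids from $R'(Z)$ to the Moore loops on $\Sigma Y_+$. With $L$ as in the proof of \ref{lem:ray}, the composite
\[L(Y)\to R(Y)\to R'(Z)\to\Omega\Sigma Y_+\]
is scanning of intervals. It is an equivalence on classifying spaces, by \ref{thm:RS} for the trivial group acting on $\R$. As $R'(Z)$ is group-like, looping these classifying spaces gives a homotopy section of $\rho$.

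Now let $c\in A^G$ satisfy $\alpha(c)\in F$, so that no disc of $c$ contains $0$. A disc of $c$ that meets the ray is $H$-invariant, and hence is centered on the ray. So $\rho\alpha$ factors through the scanning map on $\I Y\simeq\coprod_nY^n$, and its image in $H_1$ lies in the span of the $t^ayt^b$ with $a,b\geq0$. For the same reason, $\rho_*$ turns the action of an element of $\Pi$ into left multiplication by a power of $t$. Therefore the classes in $H_1(F)$ that come from $H_1(A^G)[\Pi^{-1}]$ map into the span of the $t^ayt^b$ with $b\geq0$. This span does not contain $yt^{-1}$.
\end{proof}

\appendix
\section{Appendix: The classifying space of $R(Y)$}\label{appendix}
We prove \ref{prop:BR} by cutting $S$ into discs. This is the handle induction used for nonabelian Poincar\'e duality in \cite{AF} and, equivariantly, in \cite{HKZ}.

Fix $Y$, put $Z=\Sigma^VY_+$, and omit both from the notation. In this appendix $U$ denotes any invariant open subset of $S$. Call $U$ \emph{good} if the composite
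\[BR_U\to BR'_U\to Q_U\]
is an equivalence. Since $Q_S$ is connected, \ref{prop:BR} says that $S$ is good. The empty set is good, and by \ref{lem:centers}(1) a finite disjoint union of good sets is good.

\begin{lemma}\label{lem:disc}
If $U$ is $G$-homeomorphic to $G\times_HW$ for a representation $W$ of $H$, then $U$ is good.
\end{lemma}
\begin{proof}
Round neighborhoods are good by \ref{thm:RS}, \ref{lem:ray} and \eqref{eq:conn}. In general, let $p\in U$ correspond to $[1,0]$. Choose $U_1\subseteq U_2\subseteq U_3\subseteq U$, where $U_1$ and $U_3$ are round neighborhoods of $Gp$, and $U_2$ corresponds to $G\times_H(\text{an open ball about }0)$. The inclusions $U_1\subseteq U_3$ and $U_2\subseteq U$ are isotopy equivalences, so they induce equivalences on $R$ and on $Q$. By the two-out-of-six property, so does $U_1\subseteq U$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $P$ be a $G$-manifold without boundary of dimension $\dim S-1$ such that $P^+$ is a finite $G$-CW complex. Suppose that $P\times[-1,2]$ is $G$-embedded in $U$ as a closed subset. If $U_T=U\setminus(P\times T)$ is good for all nonempty finite $T\subset[0,1]$, then $U$ is good.
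\end{lemma}
\begin{proof}
Applying \ref{lem:centers}(3) in each degree of the bar construction gives $\hocolim_TBR_{U_T}\simeq BR_U$. It remains to show that $\hocolim_TQ_{U_T}\to Q_U$ is an equivalence.

Put $Q_P=\Map_*^G(P^+,Z)$. It is connected by \eqref{eq:conn}, because $P^H\subseteq S^H$ for all $H$. The collar $P\times[-1,2]$ makes $(P\times T)^+\to U^+$ a $G$-cofibration, with quotient $U_T^+$. So restriction $Q_U\to\prod_{t\in T}Q_P$ is a fibration with fiber $Q_{U_T}$.

Given $f\in Q_U$, let $F_t$ be the space of paths in $Q_P$ from $f|_{P\times\{t\}}$ to the basepoint. The homotopy fiber of $Q_{U_T}\to Q_U$ over $f$ maps by an equivalence to $\prod_{t\in T}F_t$, and the maps in the diagram correspond to projections. By (F4), the homotopy fiber of $\hocolim_TQ_{U_T}\to Q_U$ is the join of all the spaces $F_t$. A join of infinitely many nonempty spaces is weakly contractible.
\end{proof}

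\begin{proof}[Proof of proposition \ref{prop:BR}]
Write $D(W)$ and $S(W)$ for the closed unit disc and the unit sphere of a representation $W$. By equivariant Morse theory \cite[\S4]{Was}, every closed smooth $G$-manifold is built from the empty set by attaching finitely many handles $G\times_H(D(W_1)\times D(W_2))$ along $G\times_H(S(W_1)\times D(W_2))$, where $W_1$ and $W_2$ are representations of $H$.

Let $X$ be a compact $G$-manifold, possibly with boundary, that is built from $m$ such handles. We show that $U$ is good whenever it is $G$-homeomorphic to the total space of a $G$-vector bundle over the interior of $X$. The zero bundle over $X=S$ then gives the proposition. We use induction on $\dim X$, and for fixed dimension on $m$. For $m=0$ the set $U$ is empty.

Let $X$ be obtained from $X'$ by attaching a last handle as above. By homotopy invariance of equivariant vector bundles, the part of $U$ over this handle is a closed subset of the form
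\[G\times_H(D(W_1)\times W),\]
where $W$ is the sum of $W_2$ and the fiber over the center. If $W_1=0$, then $U$ is the disjoint union of $G\times_HW$ and a bundle over the interior of $X'$, so it is good by \ref{lem:disc} and induction.

Otherwise put $P=G\times_H(S(W_1)\times W)$, and embed $P\times[-1,2]$ as the region $\frac14\leq|w_1|\leq\frac34$. Each $U_T$ is a disjoint union of three kinds of pieces.
\begin{itemize}
\item The innermost piece is $G$-homeomorphic to $G\times_H(W_1\oplus W)$. It is good by \ref{lem:disc}.
\item A piece between two consecutive cuts is $G$-homeomorphic to $P\times\R$. This is a vector bundle over the closed manifold $G\times_HS(W_1)$, whose dimension is less than $\dim X$, so it is good.
\item The outer piece is a vector bundle over the interior of the manifold obtained from $X'$ by adding an external collar along the attaching region. That interior is $G$-homeomorphic to the interior of $X'$, so the piece is good by induction on $m$.
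\end{itemize}
Thus every $U_T$ is good, and $U$ is good by \ref{lem:cut}.
\end{proof}

\begin{thebibliography}{May75}
\bibitem[AF15]{AF} D.~Ayala and J.~Francis. Factorization homology of topological manifolds. \emph{J. Topol.} 8 (2015).
\bibitem[CW91]{CW} S.~R. Costenoble and S.~Waner. Fixed set systems of equivariant infinite loop spaces. \emph{Trans. Amer. Math. Soc.} 326 (1991).
\bibitem[DI04]{DI} D.~Dugger and D.~C. Isaksen. Topological hypercovers and $\mathbb{A}^1$-realizations. \emph{Math. Z.} 246 (2004).
\bibitem[GJ99]{GJ} P.~G. Goerss and J.~F. Jardine. \emph{Simplicial homotopy theory}. Progress in Mathematics 174, Birkh\"auser, 1999.
\bibitem[GM17]{GM} B.~J. Guillou and J.~P. May. Equivariant iterated loop space theory and permutative $G$-categories. \emph{Algebr. Geom. Topol.} 17 (2017).
\bibitem[Hau80]{Hau} H.~Hauschild. \"Aquivariante Konfigurationsr\"aume und Abbildungsr\"aume. In Lecture Notes in Mathematics 788, Springer, 1980.
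\bibitem[Hil23]{Hil} K.~Hilman. An equivariant generalisation of McDuff--Segal's group-completion theorem. \emph{Int. Math. Res. Not.}, published online 2023. arXiv:2301.10396.
\bibitem[HKZ20]{HKZ} A.~Horev, I.~Klang and F.~Zou. Equivariant nonabelian Poincar\'e duality and equivariant factorization homology of Thom spectra. With an appendix by J.~Hahn and D.~Wilson. arXiv:2006.13348.
\bibitem[Jur25]{Jur} B.~Juran. A genuine equivariant recognition principle for finite groups. arXiv:2508.04421.
\bibitem[May72]{May72} J.~P. May. \emph{The geometry of iterated loop spaces}. Lecture Notes in Mathematics 271, Springer, 1972.
\bibitem[May75]{May75} J.~P. May. Classifying spaces and fibrations. \emph{Mem. Amer. Math. Soc.} 155 (1975).
\bibitem[Mil15]{Mil} J.~Miller. Nonabelian Poincar\'e duality after stabilizing. \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem[Moi20]{Moi} K.~J. Moi. Equivariant loops on classifying spaces. \emph{Algebr. Geom. Topol.} 20 (2020). Section numbers refer to the March 2013 version of arXiv:1303.4528.
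\bibitem[MP15]{MP} J.~Miller and M.~Palmer. Scanning for oriented configuration spaces. \emph{Homology Homotopy Appl.} 17 (2015).
\bibitem[MS76]{MS} D.~McDuff and G.~Segal. Homology fibrations and the ``group-completion'' theorem. \emph{Invent. Math.} 31 (1976).
\bibitem[Nik17]{Nik} T.~Nikolaus. The group completion theorem via localizations of ring spectra. Expository note, 2017.
\bibitem[RS00]{RS} C.~Rourke and B.~Sanderson. Equivariant configuration spaces. \emph{J. London Math. Soc.} 62 (2000). arXiv:math/9712216.
\bibitem[RW13]{RW} O.~Randal-Williams. ``Group-completion'', local coefficient systems and perfection. \emph{Q. J. Math.} 64 (2013).
\bibitem[Sti13]{Sti} N.~Stiennon. \emph{The moduli space of real curves and a $\Z/2$-equivariant Madsen--Weiss theorem}. PhD thesis, Stanford University, 2013.
\bibitem[Was69]{Was} A.~G. Wasserman. Equivariant differential topology. \emph{Topology} 8 (1969).
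\end{thebibliography}

\end{document}
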